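# On the Complexity of Treedepth Parameterized by Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The treedepth of an $n$-vertex graph of treewidth $w$ can be computed in polynomial time for every fixed $w$ (Bodlaender et al., 1998), and the best known running time is $n^{O(w^2)}$ (Reidl et al., 2014). It has remained open whether the problem is fixed-parameter tractable in $w$. As our first result, we show that it is W[1]-hard, even when parameterized by the feedback edge number and the pathwidth together.

We then determine the order of the exponent. Under the Exponential Time Hypothesis, treedepth cannot be computed in time $f(w)\cdot n^{o(w^2)}$, even if a path decomposition of width $w$ is given. Both results come from one reduction, which encodes unary sums in vertex rankings, as Ganian, Ordyniak and Ramanujan do in edge-disjoint paths.

## 1 Introduction

Treedepth, also known as vertex ranking number and minimum elimination tree height, is a central parameter in the theory of sparse graphs [13]. In the TREEDEPTH problem one is given a graph $G$ and an integer $D$, and asks whether $G$ has treedepth at most $D$. The problem is NP-complete [14] and hard to approximate within some constant factor [2]. It is fixed-parameter tractable in $D$ [1, 15] and in the vertex cover number [10].

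On trees, treedepth can be computed in linear time [8, 16]. Bodlaender et al. [1] gave a polynomial-time algorithm for every fixed treewidth $w$. Reidl, Rossmanith, Sánchez Villaamil and Sikdar [15] gave an algorithm with running time $2^{O(wD)}\cdot n$, which amounts to $n^{O(w^2)}$ because treedepth is $O(w\log n)$. There is also a polynomial-time approximation whose ratio depends only on $w$ [6].

To our knowledge, it has remained open whether $w$ can be removed from the exponent of $n$, and the same holds for pathwidth and for the feedback vertex and edge numbers. The closest lower bound we know is the recent theorem of Jacobsen, Jansen, Pirotton and Schumacher [9] that computing *pathwidth* is W[1]-hard parameterized by treewidth. Our first result gives a negative answer for treedepth under all four parameters.

**Theorem 1.** *TREEDEPTH is W[1]-hard parameterized by the sum $k$ of the feedback edge number and the pathwidth. Unless the ETH fails, it cannot be solved in time $f(k)\cdot n^{o(k/\log k)}$ for any computable function $f$.*

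For feedback vertex or edge number $k$, the algorithm of [15] runs in time $2^{O(k^2)}n^{O(k)}$, so this bound is tight up to the logarithmic factor. For treewidth the known exponent is quadratic, and one might hope to make it linear. Our second result excludes any asymptotic improvement.

**Theorem 2.** *Unless the ETH fails, TREEDEPTH cannot be solved in time $f(w)\cdot n^{o(w^2)}$ for any computable function $f$, even if a path decomposition of width $w$ is part of the input.*

The general idea of using unary sums comes from the W[1]-hardness proof of Ganian, Ordyniak and Ramanujan [7] for EDGE DISJOINT PATHS, which passes through a unary multidimensional subset sum problem. Our reduction resembles it in three ways:

- A pair of vertices is coded by one small number that determines both. They use Sidon sums, and we use two digits.
- Each number is accompanied by its complement, so that inequalities enforce equations.
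- The sums are checked at a few vertices, to which otherwise separate path-like gadgets are attached.

In our setting a number is the set of ranks visible from a vertex, read in binary. This representation comes from the algorithms for trees [8, 16]. We add a caterpillar that rounds a number up to the next element of a prescribed set, and a frame of constant-size cliques that dictates where the highest ranks go. The quadratic exponent arises because $\Theta(w)$ vertices can each carry $\Theta(w)$ numbers in disjoint ranges of ranks. Bringmann, Dürr and Węgrzycki [3] use blocks of bits as communication channels in a related way for BIN PACKING.

## 2 Preliminaries

### 2.1 Basic Notation

We write $[i]=\{1,\dots,i\}$. The *support* of a nonnegative integer is the set of positions of the ones in its binary expansion, with position $0$ the least significant. The *feedback edge number* of a graph is the least number of edges whose deletion leaves a forest. For treewidth, pathwidth, W[1] and the Exponential Time Hypothesis (ETH), see [5].

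### 2.2 Treedepth and Rankings

A *ranking* of $G$ is a map $c:V(G)\to\{0,1,2,\dots\}$ such that every connected subgraph has exactly one vertex of maximum rank, called its *top*. The *treedepth* $\mathrm{td}(G)$ is the least $D$ such that $G$ has a ranking with all ranks below $D$.

> **TREEDEPTH**
> *Input:* A graph $G$ and an integer $D$.
> *Question:* Is $\mathrm{td}(G)\le D$?

Fix a ranking. A vertex $v$ *sees* $u$ if $u$ is the top of some $v$–$u$ path. Let $U(v)$ be the set of vertices seen by $v$, which includes $v$. Taking unions of paths gives two properties.

- **(V1)** The vertices of $U(v)$ have distinct ranks, all at least $c(v)$.
- **(V2)** If $u\in U(v)$, then $U(u)=\{u'\in U(v): c(u')\ge c(u)\}$.

In particular, the vertex of lowest rank in a clique sees the whole clique.

### 2.3 Parameterized Complexity

In MULTICOLORED CLIQUE, the vertices of a graph are partitioned into $k$ classes, and one asks for a clique with one vertex from each class. In BINARY CSP, each constraint lists the allowed pairs of values for two distinct variables, and one asks for an assignment satisfying all constraints. Below, $f$ is any computable function.

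**Fact 1** ([4, 5]). *Unless the ETH fails, MULTICOLORED CLIQUE on $n$-vertex graphs cannot be solved in time $f(k)\,n^{o(k)}$.*

**Fact 2** ([5, 11]). *BINARY CSP is W[1]-hard parameterized by the number $k$ of constraints. Unless the ETH fails, it cannot be solved in time $f(k)\,N^{o(k/\log k)}$, where $N$ is the domain size.*

## 3 Arithmetic with Rankings

It is convenient to give every vertex $v$ a *lower bound* $\lambda(v)\ge0$. A ranking is *admissible* if $c(v)\ge\lambda(v)$ for all $v$. We first show that lower bounds can be simulated cheaply.

**Lemma 1.** *Let $G$ be a graph with lower bounds below $D$, and let $\theta\ge1$ be an integer. In time polynomial in $|V(G)|$, $D$, $\theta$ and $2^{D/\theta}$, one can construct a graph $G'$ such that $\mathrm{td}(G')\le D$ if and only if $G$ has an admissible ranking with ranks below $D$. A path decomposition of $G$ extends to one of $G'$ whose width is larger by at most $3\theta$. If $\theta=1$, then $G$ and $G'$ have the same feedback edge number.*

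*Proof.* For $\ell\ge1$, write $\ell=a\theta+a'$ with $0\le a'<\theta$. Let $H_\ell$ consist of a row of $2^a-1$ cliques of size $\theta$, with consecutive cliques completely joined, together with $a'$ vertices adjacent to all other vertices. This graph is connected and has a path decomposition with bags of size at most $3\theta$. For $\theta=1$ it is a path.

We claim that $\mathrm{td}(H_\ell)=\ell$. For the upper bound, give the highest ranks to the $a'$ universal vertices, the next $\theta$ ranks to the middle clique, and recurse on both halves of the row.

For the lower bound, fix a ranking. The lowest-ranked vertices of the cliques form a path on $2^a-1$ vertices. Take its top, pass to a longer remaining side, and repeat until $a$ tops have been taken. The last of them sees all $a$ tops, and by (V2) it sees their cliques. So $a\theta$ ranks occur in the row. Each universal vertex needs a further rank of its own, which proves the claim.

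We obtain $G'$ by attaching $D+1$ copies of $H_{\lambda(v)}$ to every vertex $v$ with $\lambda(v)\ge1$, each copy by one edge. An admissible ranking of $G$ extends to $G'$ by giving these copies ranks below $\lambda(v)$.

Conversely, consider a ranking of $G'$ with ranks below $D$. If $c(v)<\lambda(v)$, then the top of every copy at $v$ has rank at least $\lambda(v)-1\ge c(v)$. Hence $v$ sees $D+1$ tops, contradicting (V1).

To extend a path decomposition, repeat a bag containing $v$ and add the bags of the copies at $v$ one after another. ∎

Let $T$ be a rooted tree with lower bounds. The *number* of a ranking of $T$ is $\sum_u 2^{c(u)}$, summed over the vertices $u$ seen by the root. The *value* $\mu(T)$ is the least number of an admissible ranking. The empty tree has value $0$. The *branches* of $T$ are the subtrees rooted at the children of the root.

Since the root sees the top of $T$, there is an admissible ranking with ranks below $d$ if and only if $\mu(T)<2^d$. Raising all lower bounds by $e$ multiplies the value by $2^e$.

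Suppose that the branches are ranked and have numbers $x_1,\dots,x_p$. Giving the root rank $r$ produces a ranking if and only if $r$ lies in none of their supports and no two supports share a position above $r$. The resulting number is

$$2^r\Big(1+\sum_{i=1}^p\big\lfloor x_i/2^r\big\rfloor\Big).\tag{1}$$

This expression is nondecreasing in each $x_i$. Substituting the values of the branches therefore gives a lower bound on the number of every admissible ranking whose root has rank $r$.

**Lemma 2.** *Let the root of $T$ have lower bound $0$, and let $E=2^e$.*

1. *If there is one branch, of value $x$, then $\mu(T)=x+1$.*
2. *If there are two branches, of values $Ex$ and $y<E$, then $\mu(T)=Ex+y+1$.*
3. *If there are two branches, of values $x$ and $E$, then $\mu(T)=x+E+1$ if $(x \bmod 2E)<E$. Otherwise $\mu(T)$ is the least multiple of $2E$ greater than $x$.*

*Proof.* For the upper bounds, rank the branches optimally. If their supports are disjoint, give the root the least rank that lies in neither support. Then (1) equals the sum of their values plus one. This covers (1.), (2.) and the first case of (3.). In the second case of (3.), give the root the least rank above $e$ outside the support of $x$.

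For the lower bounds, let $r$ be the rank of the root. In (1.), expression (1) exceeds $x$.

In (2.), it is at least $Ex+y+1$ if $r\le e$. If $r>e$, it is a multiple of $E$ greater than $Ex$, and so again at least $Ex+y+1$.

In (3.), it is at least $x+E+1$ if $r\le e$, and it is a multiple of $2E$ greater than $x$ if $r>e$. The claimed value is the smaller of these two bounds. ∎

In particular, a path on $x$ vertices, rooted at an end and with all lower bounds equal to $e$, has value $x2^e$. The next lemma lets a vertex compare two values.

**Lemma 3.** *Let the root of $T$ have lower bound $0$, and let $1\le e\le d$.*

1. *If the values of the branches have pairwise disjoint supports contained in $\{1,\dots,d-1\}$, then $\mu(T)<2^d$.*
2. *Suppose that $\mu(T)<2^d$ and that the supports of the values of some branches partition $\{e,\dots,d-1\}$. Then the values $x,y$ of any two further branches satisfy $x+y<2^e$.*

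*Proof.* For the first claim, give the root rank $0$.

For the second, take an optimal ranking and let $r<d$ be the rank of the root. If $r\ge e$, the branches that partition $\{e,\dots,d-1\}$ contribute at least $2^{d-r}-1$ to the sum in (1). The number would then be at least $2^d$, so $r<e$. These branches now contribute at least $2^{d-r}-2^{e-r}$, and hence

$$1+\lfloor x/2^r\rfloor+\lfloor y/2^r\rfloor\le 2^{e-r}-1.$$

It follows that $x+y<2^r\big(\lfloor x/2^r\rfloor+\lfloor y/2^r\rfloor+2\big)\le2^e$. ∎

We now store an arbitrary set in a caterpillar. Let $N=2^s$ with $s\ge1$, let $B=N^2$, and let $Z=\{z_1<\dots<z_q\}$ be a nonempty subset of $\{0,\dots,B-1\}$. The caterpillar $R(Z)$ has a spine consisting of $q$ *test vertices* and of *ordinary vertices*. There are

- $4B-z_1-1$ ordinary vertices before the first test vertex,
- $3B-1-(z_{i+1}-z_i)$ between the $i$-th test vertex and the next, and
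- $8B^2-1-4Bq-B+z_q$ after the last test vertex.

All these counts are positive, since $q\le B$. The spine vertices have lower bound $0$. Each test vertex has one leaf with lower bound $2s$, and hence with value $B$.

**Lemma 4.** *Let $0\le x,y<N$ and $u=Nx+y$. Attach two trees of values $Nx$ and $y$ to the first spine vertex of $R(Z)$, and root the result $T$ at the last spine vertex. Then $\mu(T)=8B^2-1+g(u)$, where*

$$g(u)=\begin{cases}\min\{z\in Z: z\ge u\}-B&\text{if }u\le z_q,\\ u&\text{otherwise.}\end{cases}$$

*Proof.* We follow the value along the spine using Lemma 2. At the first vertex it is $u+1$, and every further ordinary vertex adds one.

Write the value just before the $i$-th test vertex as $h+c_i$ and the value at that vertex as $h'+c_i+B+1$, where $c_i=4Bi-z_i-1$. The lengths of the ordinary stretches ensure that $h=u$ at the first test, that $h'$ is the $h$ of the next test, and that $\mu(T)=8B^2-1+h'$ for the last test.

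Modulo $2B$, the incoming value equals $h-z_i-1$. Lemma 2(3) gives the following.

- If $z_i<h<B$, the residue is below $B$, so $h'=h$.
- If $0\le h\le z_i$, the incoming value lies in $[4Bi-B,\,4Bi-1]$. The new value is $4Bi$, which means $h'=z_i-B$.
- If $h=z_j-B$ for some $j<i$, the residue is $B-1-(z_i-z_j)$, which lies in $[0,B-1]$. So $h'=h$.

Thus $h$ equals $u$ until the first test with $z_i\ge u$. There it becomes $z_i-B$, and it does not change again. ∎

## 4 From Constraint Satisfaction to Rankings

Both theorems use the following form of BINARY CSP.

> **LEVELED CSP**
> *Input:* Variables with domain $\{0,\dots,N-1\}$, where $N=2^s\ge2$, each with a *level* in $[L]$, and constraints $C_1,\dots,C_m$. Each constraint has an *upper* variable of some level $b+1$, a *lower* variable of level $b$, and a nonempty set of allowed pairs.
> *Question:* Is there an assignment satisfying all constraints?

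We assume that every variable occurs in a constraint. The reduction also takes a *wiring*, defined as follows. For each variable, its constraints are ordered cyclically, and a *wire* leads from each of them to the next. A variable with one occurrence has a single wire, which is a loop. A wire has the level of its variable. The $2m$ wires are partitioned into *bundles*, each containing at most one wire of each level.

Put $B=N^2$ and

$$d_0=(L+3)s+3,\qquad D=d_0+4m+5,\qquad d_j=D-4j-5\quad(j\in[m]).$$

Note that $d_j\ge d_m=d_0$. The *block* of level $b$ is the set of ranks $\{bs,\dots,(b+1)s-1\}$. We construct a graph $G$ with lower bounds from four kinds of parts.

**Boxes.** Let $C_j$ have variables of levels $b+1$ and $b$. Let $Z_j$ be the set of numbers $Nx+y$ for which upper value $x$ and lower value $y$ are allowed. Box $j$ consists of:

- a copy of $R(Z_j)$ with all lower bounds raised by $bs$, whose first spine vertex we call $\alpha_j$;
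- a vertex $\beta_j$ with lower bound $bs$;
- a root $o_j$ with lower bound $0$, adjacent to $\beta_j$ and to the last spine vertex;
- one leaf at $o_j$ with lower bound $r$, for every $r$ with $(b+4)s+3\le r<d_j$.

Since $b\le L-1$, we have $(b+4)s+3\le d_j$.

**Hubs.** Each bundle has a *hub* with lower bound $0$. The hub has one leaf with lower bound $r$ for every $r\in\{s,\dots,d_0-1\}$ that is not in the block of a wire of the bundle.

**Channels.** A wire of level $b$ from $C_j$ to $C_{j'}$ yields two *channels*. Each is a path on $N$ vertices with lower bounds $bs$, and has a *hub end* and a *box end*. Both hub ends are adjacent to the hub of the wire's bundle. The box end of one channel is adjacent to $\beta_j$, and we call this channel *outgoing* for box $j$. The box end of the other is adjacent to $\alpha_{j'}$, and we call it *incoming* for box $j'$. Every box thus has four channels.

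**Frame.** For $j=0,\dots,m$, add a clique $A_j$ on five vertices with lower bounds $d_j$. Join all vertices of $A_0$ to all hubs and all hub ends. For $j\ge1$, join all vertices of $A_j$ to $o_j$ and to the box ends of the four channels of box $j$.

A *selection* $X$ contains exactly one vertex from each channel. Deleting $X$ and the frame leaves one *box tree* for each box, rooted at $o_j$, and one *hub tree* for each hub, rooted at the hub. Each of these trees includes the adjacent, possibly empty, pieces of channels. We call $X$ *good* if the tree of each box $j$ has value below $2^{d_j}$ and every hub tree has value below $2^{d_0}$.

**Lemma 5.** *$G$ has an admissible ranking with ranks below $D$ if and only if there is a good selection.*

*Proof.* Let $X$ be a good selection, and let $X_j$ be its four vertices in the channels of box $j$. Give $X_j$ the ranks $D-4j,\dots,D-4j+3$, and give each $A_j$ the ranks $d_j,\dots,d_j+4$. Rank the trees below their respective bounds $d_j$.

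Deleting $X_1,X_2,\dots$ in turn always removes the four highest ranks of the component containing $A_0$. The $j$-th deletion splits off $A_j$ together with the tree of box $j$. In that part, $A_j$ has the five highest ranks. The same holds for $A_0$ in the part that remains at the end. Hence we have an admissible ranking.

For the converse, fix an admissible ranking with ranks below $D$, and let $a_j$ be the lowest-ranked vertex of $A_j$. By (V1),

$$|U(a_j)|\le4j+5\quad(j\in[m]),\qquad |U(a_0)|\le4m+5.\tag{2}$$

For $j\in[m]$, consider the four $a_0$–$a_j$ paths formed by the channels of box $j$. Their tops are seen by both $a_0$ and $a_j$. Call $j$ *bad* if one of these tops is $a_0$.

If $j$ is not bad, define $X_j=A_j$ if one of the tops is $a_j$, and otherwise let $X_j$ be the set of the four tops. In both cases $X_j\subseteq U(a_0)$, by (V2). These sets are pairwise disjoint and disjoint from $A_0$.

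Suppose that $j$ is the least bad index. Then $U(a_0)\subseteq U(a_j)$, so $a_j$ sees $A_j$, $A_0$ and $X_1,\dots,X_{j-1}$. These are at least $10+4(j-1)$ vertices, contradicting (2). So no index is bad.

Now $a_0$ sees $A_0$ and all the sets $X_j$. By (2), each $X_j$ has only four vertices. Hence $X=\bigcup_jX_j$ is a selection, and $U(a_0)=A_0\cup X$.

Let $v_j$ be the lowest-ranked vertex of $X_j$, and suppose that it is the $\pi(j)$-th highest among $v_1,\dots,v_m$. Since $v_j\in U(a_0)\cap U(a_j)$, property (V2) shows that $a_j$ sees every $X_i$ with $\pi(i)\le\pi(j)$. It also sees $A_j$, so (2) gives $\pi(j)\le j$. As $\pi$ is a permutation, it is the identity.

Thus, for every $j\in\{0,\dots,m\}$, the vertex $a_j$ sees exactly $D-d_j$ vertices, all of them in $A_j\cup X$. In particular $c(a_j)=d_j$.

For $j\ge1$, the tree of box $j$ is connected and contains a neighbor of $a_j$. If its top had rank at least $d_j$, then $a_j$ would see it, which is impossible. The same argument with $a_0$ applies to the hub trees. So $X$ is good. ∎

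Given a selection, we assign a *reading* in $\{0,\dots,N-1\}$ to every channel. For an incoming channel, it is the number of its vertices on the box side of the selected vertex. For an outgoing channel, it is the number on the hub side. A channel with reading $x$ has $N-1-x$ vertices on its other side.

**Lemma 6.** *There is a good selection if and only if the LEVELED CSP instance is satisfiable.*

*Proof.* We first compute the values of the branches for an arbitrary selection.

Consider box $j$, with variables of levels $b+1$ and $b$. Let $x,y$ be the readings of its incoming channels for the upper and the lower variable, and let $x',y'$ be the readings of its outgoing channels. Put $u=Nx+y$ and $u'=Nx'+y'$. By Lemmas 4 and 2(2), the two branches of $o_j$ other than its leaves have values

$$\big(8B^2-1+g(u)\big)N^b\qquad\text{and}\qquad(B-u')N^b,\tag{3}$$

where $g$ is the function of Lemma 4 for $Z_j$.

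Next, consider a wire of level $b$ whose outgoing channel has reading $p$ and whose incoming channel has reading $p'$. It contributes to its hub two branches, of values

$$pN^b\qquad\text{and}\qquad(N-1-p')N^b.\tag{4}$$

If $p=p'$, their supports partition the block of level $b$.

Suppose that the instance has a satisfying assignment. Select the vertices so that the reading of every channel is the value of its variable. In box $j$ we then have $u=u'\in Z_j$, so $g(u)=u-B$. The two values in (3) are multiples of $N^b$ with sum $(2^{4s+3}-1)N^b$. Their supports therefore partition $\{bs,\dots,(b+4)s+2\}$, and the leaves of $o_j$ occupy the higher positions below $d_j$. At each hub, the supports of the branches partition $\{s,\dots,d_0-1\}$. By Lemma 3(1), the selection is good.

Conversely, take a good selection. Apply Lemma 3(2) to box $j$ with $e=(b+4)s+3$. By (3), it gives $g(u)+B\le u'$. Since $u'<B$, the second case in the definition of $g$ is impossible. Hence

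$$u\le z\le u'\qquad\text{for some }z\in Z_j.\tag{5}$$

We prove by downward induction on $b$ that all channels of any one variable of level $b$ have the same reading. Let $v$ have level $b$, and assume the claim for all higher levels. We show that the readings never decrease along the cycle of wires and boxes of $v$.

- **At a hub.** By the induction hypothesis, the wires of higher levels and the leaves with lower bound at least $(b+1)s$ give branches whose supports partition $\{(b+1)s,\dots,d_0-1\}$. Lemma 3(2), applied to the two branches in (4), gives $p+N-1-p'<N$. So $p\le p'$.
- **At a box with upper variable $v$.** By (5) we have $Nx+y\le Nx'+y'$, and so $x\le x'$.
- **At a box with lower variable $v$.** The induction hypothesis gives $x=x'$, and then (5) gives $y\le y'$.

A sequence that never decreases around a cycle is constant, which proves the claim.

Assign to every variable the common reading of its channels. In each box $u=u'$, so $u\in Z_j$ by (5). Since $u=Nx+y$ determines $x$ and $y$, every constraint is satisfied. ∎

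We record two properties of the construction.

- **(P1)** $G$ can be built in time polynomial in $N$, $L$ and $m$.
- **(P2)** After deleting $A_0$ and the hubs, the components of $G$ are the leaves of the hubs and graphs $Q_1,\dots,Q_m$. Here $Q_j$ consists of $A_j$, box $j$ and its four channels. Each $Q_j$ has pathwidth at most $9$, because deleting the eight vertices of $A_j\cup\{o_j,\alpha_j,\beta_j\}$ leaves disjoint caterpillars.

## 5 Lower Bound for the Feedback Edge Number

Two levels suffice for our first theorem.

**Theorem 1 (restated).** *TREEDEPTH is W[1]-hard parameterized by the sum $k$ of the feedback edge number and the pathwidth. Unless the ETH fails, it cannot be solved in time $f(k)\cdot n^{o(k/\log k)}$ for any computable function $f$.*

*Proof.* Take an instance of BINARY CSP with $k_0$ constraints. We may assume that every variable occurs in a constraint, that every constraint allows some pair, and that the domain size $N$ is a power of two.

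Replace each variable by two copies, of levels $1$ and $2$, and join them by an equality constraint. Place each original constraint on the level-$2$ copy of one of its variables and the level-$1$ copy of the other. This gives an equivalent instance of LEVELED CSP with $L=2$ and $m\le3k_0$.

Choose arbitrary cyclic orders, and put each wire in a bundle of its own. Construct $G$, and apply Lemma 1 with $\theta=1$ to obtain $G'$. Since $2^D=N^5\,2^{4m+8}$, this takes time $2^{O(k_0)}N^{O(1)}$. By Lemmas 1, 5 and 6, we have $\mathrm{td}(G')\le D$ if and only if the original instance is satisfiable.

Only $O(m)$ edges of $G$ are incident with the frame. Deleting them and the $4m$ edges between hubs and channels leaves a forest. So $G'$ has feedback edge number $O(k_0)$. There are $2m$ hubs, so by (P2) and Lemma 1 its pathwidth is also $O(k_0)$. Both claims now follow from Fact 2. ∎

## 6 A Tight Lower Bound for Treewidth

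We now let each hub carry many wires. With $t+1$ levels, $O(t)$ hubs can hold $t^2$ variables at once, and the lower bounds can be simulated at a cost of $O(t)$ in width. The layout below sweeps a $t\times t$ array of variables through time, in the spirit of the three-dimensional grid instances of Marx and Sidiropoulos [12].

**Theorem 2 (restated).** *Unless the ETH fails, TREEDEPTH cannot be solved in time $f(w)\cdot n^{o(w^2)}$ for any computable function $f$, even if a path decomposition of width $w$ is part of the input.*

*Proof.* Take an instance of MULTICOLORED CLIQUE with $k$ classes. By adding classes that consist of one universal vertex, we may assume that $k=t^2$ with $t\ge2$. By adding isolated vertices, we may assume that all classes have the same size $N=2^s\ge2$. We may also assume that there is an edge between any two classes. Number the vertices of each class from $0$ to $N-1$, and fix a bijection $\kappa:[t]\times[t]\to[k]$.

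We define an instance of LEVELED CSP with $L=t+1$. It has a variable $x_{b,i}$ of level $b+1$ for all $b,i\in[t]$, and a variable $y_{\rho,b}$ of level $b$ for all $\rho\in[k]$ and $b\in[t]$. The constraints are grouped into $k$ *rounds*. Round $\rho$ contains:

- for each $b\in[t-1]$, the constraint $y_{\rho,b+1}=y_{\rho,b}$;
- for all $b,i\in[t]$, a constraint on $x_{b,i}$ and $y_{\rho,b}$. If $\kappa(b,i)=\rho$, it requires the two values to be equal. Otherwise it requires vertex $x_{b,i}$ of class $\kappa(b,i)$ to be adjacent to vertex $y_{\rho,b}$ of class $\rho$.

In a satisfying assignment, $y_{\rho,1},\dots,y_{\rho,t}$ all equal $x_{\kappa^{-1}(\rho)}$, so the $x$-variables describe a multicolored clique. Conversely, every multicolored clique gives a satisfying assignment. The number of constraints is $m\le2k^2$.

Each $x$-variable occurs once in every round, and we order its constraints by round. Each $y$-variable occurs in one round only, and we order its constraints arbitrarily. We assign each wire to the round of the constraint at which it starts.

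A round has at most $2t+2$ wires of any one level: at most $t$ from $x$-variables and at most $t+2$ from one $y$-variable. We can therefore partition the wires of each round into at most $2t+2$ bundles. Let $S_\rho$ be the set of hubs of round $\rho$, and put $S_0=S_k$.

Construct $G$ for this wiring. If $C_j$ belongs to round $\rho$, then all neighbors of $Q_j$ lie in $A_0\cup S_{\rho-1}\cup S_\rho$. For $\rho=1,\dots,k$ in turn, concatenate path decompositions of the graphs $Q_j$ of round $\rho$ and of the leaves of $S_\rho$. Add

$$A_0\cup S_{\rho-1}\cup S_\rho\cup S_k$$

to each of these bags. Every hub occurs in consecutive bags, so the result is a path decomposition of $G$. By (P2), its width is $O(t)$.

Finally, apply Lemma 1 with $\theta=L$. Since $D=(L+3)s+4m+8$, we have $2^{D/\theta}\le N^4\,2^{4m+8}$. We thus obtain a graph $G'$ and a path decomposition of it of width $w=O(t)=O(\sqrt k)$ in time $2^{O(k^2)}N^{O(1)}$, where the exponent of $N$ is an absolute constant.

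By Lemmas 1, 5 and 6, we have $\mathrm{td}(G')\le D$ if and only if there is a multicolored clique. An algorithm with running time $f(w)\,n^{o(w^2)}$ would therefore solve MULTICOLORED CLIQUE in time $f'(k)\,N^{o(k)}$ for a computable function $f'$. By Fact 1, the ETH would fail.  ∎## 7 Conclusion

Treedepth is W[1]-hard parameterized by treewidth, and it stays so for graphs that are a bounded number of edges away from a forest. Together with the algorithm of Reidl et al. [15], Theorem 2 shows that under the ETH the optimal exponent of $n$ is $\Theta(w^2)$, for both treewidth and pathwidth. For the feedback vertex and edge numbers, a factor of $\log k$ remains between the exponents in the upper and lower bounds.
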